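\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{A short proof of uniqueness in the inverse problem for the
Schr\"odinger equation with time-dependent potentials and obstacles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eskin proved that the Dirichlet-to-Neumann operator of the Schr\"odinger
equation in a domain with moving convex obstacles determines the
time-dependent electromagnetic potentials up to a gauge transformation,
under either of two geometric conditions. We give a short self-contained
proof in both cases. The only estimate for solutions that it uses is the
$L^2$ estimate.
\end{abstract}

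\section{Introduction.}

Fix a simply connected domain $\Omega_0\subset\R^n$, $n\ge2$, with smooth
boundary. The obstacles $K_1(t),\dots,K_m(t)\subset\Omega_0$, $0\le t\le T$,
are disjoint closures of convex piecewise smooth domains. Put
\[
D_t=\Omega_0\setminus\cup_jK_j(t),\quad
D=\{(x,t):x\in D_t,\ 0<t<T\},\quad
\Sigma=\partial\Omega_0\times(0,T).
\]
The obstacles move smoothly: $D_t$ is the image of $D_0$ under a
diffeomorphism of $\overline\Omega_0$ that fixes $\partial\Omega_0$ and has,
together with its inverse, bounded derivatives in $(x,t)$. We study the
problem
\begin{gather}
Pu\stackrel{def}{=}iu_t+(\nabla-iA(x,t))^2u-V(x,t)u=0\quad\mbox{in }D,
\label{eq:P}\\
u(x,0)=0,\qquad u|_{\Sigma}=f\in C_0^\infty(\Sigma),\qquad
u|_{\partial K_j(t)}=0,\label{eq:bc}
\end{gather}
with $u,\nabla u\in L^2(D)$ (see Remark 2.1). The potentials are smooth in
$\overline D$ and have compact supports, which may reach the boundary. The
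vector $A$ is real, while $V$ may be complex. The Dirichlet-to-Neumann
(D-to-N) operator is
\[
\Lambda f=(\partial_\nu u-i(A\cdot\nu)u)|_\Sigma ,
\]
where $\nu$ is the outer normal.

Let $G(D)$ be the group of smooth nonvanishing functions on $\overline D$.
Take two operators $P_p$, $p=1,2$, with potentials $(A^{(p)},V^{(p)})$ and
D-to-N operators $\Lambda_p$. The potentials are called gauge equivalent if
$P_2=c^{-1}P_1c$ for some $c\in G(D)$, i.e.
\begin{equation}\label{eq:gauge}
A^{(2)}=A^{(1)}+ic^{-1}\nabla c,\qquad V^{(2)}=V^{(1)}-ic^{-1}c_t .
\end{equation}
The D-to-N operators are called gauge equivalent if
$\Lambda_2=c^{-1}\Lambda_1c$ on $\Sigma$ for some $c\in G(D)$. We shall
reprove Theorems 1.1 and 1.2 of Eskin \cite{E08}.

\begin{theorem}\label{th1}
Suppose that, for every $t$, each point of $D_t$ belongs to a
two-dimensional plane meeting at most one of the sets $K_j(t)$. If
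$\Omega_0$ is unbounded, suppose also that {\rm (U)} below holds. Then gauge
equivalence of $\Lambda_1$ and $\Lambda_2$ implies gauge equivalence of the
potentials.
\end{theorem}

Unbounded domains are admitted in \cite{E08} with no further condition.
However, the proof there needs rays that leave $\Omega_0$ at both ends, and
the example $\Omega_0=\R^n$ shows that some restriction is necessary. We
make it explicit:
\begin{itemize}
\item[(U)] Each $x\in D_t$ is an interior point of a two-dimensional
half-plane $Q$ that misses the obstacles, also after small changes of $Q$
and $t$, and whose edge is not parallel to any limit of $z/|z|$ as
$z\to\infty$ in $\Omega_0$.
\end{itemize}
For a bounded domain, and for a slab or a circular cylinder with bounded
obstacles, (U) follows from the condition on planes. We claim nothing for
domains such as a half-space.

The second theorem allows several obstacles in the plane. A billiard
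trajectory in $D_t$ is reflected by the obstacles, and we stop it when it
reaches $\partial\Omega_0$, hits a corner or touches an obstacle. In
\cite{E08} the absence of trapping is formulated by reference to \cite{E04}.
We take it to mean that the lengths of these trajectories are bounded. For
bounded $\Omega_0$ this says, by compactness, that no trajectory or limit of
trajectories has infinite length.

\begin{theorem}\label{th2}
Let $n=2$ and suppose that there is no trapping in $D_t$ for any $t$. Then
gauge equivalence of $\Lambda_1$ and $\Lambda_2$ implies gauge equivalence
of the potentials.
\end{theorem}

The proof in \cite{E08} uses geometric optics expansions of high order,
estimates of derivatives of the remainders in a moving domain, a parametrix
to recover the potentials on $\Sigma$, and the tomography theorems of
\cite{E03}, \cite{E04}. Later proofs for domains without obstacles also use
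several terms of the expansion and gradient estimates (see \cite{KS},
\cite{KLV}). We need none of this. The bilinear form of $\Lambda$ can be
computed from two approximate solutions with an error bounded by the
\emph{product} of their residuals, so one-term wave packets are enough.

The stationarity behind this bound is that of the variational principle of
Kohn and Kato in scattering theory \cite{Ko}, \cite{Ka}. Fast wave packets
were used in \cite{EW}, \cite{BD}, and outside a convex obstacle in
\cite{N}, \cite{W}. The reduction to Helgason's support theorem \cite{H} in
planes is as in \cite{E03}, and we prove that theorem by Strichartz's method
of moments \cite{S}. The energy method for broken rays is due to Mukhometov
and was developed in \cite{E04}, \cite{IS} (see \cite{M} and the references
in \cite{IS}, \cite{JR}). We apply it to one ray at a time. It then supplies
the bound needed for its own justification, and corners and tangent rays are
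disposed of by Sard's theorem.

In \S2 we recover the line integrals of the potentials. Theorem \ref{th1} is
proved in \S3. Reflections appear only in \S4, where we prove Theorem
\ref{th2}.

\section{Green's formula and wave packets.}

By a test function we mean a smooth compactly supported function on
$\overline D$ that vanishes on the obstacles and near $t=0$ and $t=T$. It
need not vanish on $\Sigma$. Let $P'=-i\partial_t+(\nabla+iA)^2-V$ be the
transpose of $P$, and put
\begin{gather*}
S(U,W)=\int_D\big(iUW_t+(\nabla-iA)U\cdot(\nabla+iA)W+VUW\big)\,dx\,dt,\\
\|F\|=\int_0^T\|F(\cdot,t)\|_{L^2(D_t)}\,dt .
\end{gather*}

\begin{lemma}\label{lem:var}
For any test functions $U,W$
\begin{equation}\label{eq:var}
\Big|\int_\Sigma\Lambda(U|_\Sigma)\,W-S(U,W)\Big|\le C\,\|PU\|\,\|P'W\| .
\end{equation}
\end{lemma}

{\bf Proof:} Let $u$ solve (\ref{eq:P}), (\ref{eq:bc}) with $f=U|_\Sigma$.
The difference $R=u-U$ vanishes for $t=0$ and on every $\partial D_t$, and
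$PR=-PU$. Since $A$ is real,
\[
\frac{d}{dt}\int_{D_t}|R|^2dx=2\,\mathrm{Im}\int_{D_t}(VR-PU)\overline R\,dx .
\]
Hence $\|R(\cdot,t)\|_{L^2(D_t)}\le C\|PU\|$ by Gronwall's inequality. By
Green's formula,
\[
\int_\Sigma(\Lambda f)W=S(u,W)=S(U,W)+S(R,W)=S(U,W)-\int_DR\,P'W\,dx\,dt,
\]
and (\ref{eq:var}) follows.\qed

\medskip
{\bf Remark 2.1.} The solvability of (\ref{eq:P}), (\ref{eq:bc}), which the
definition of $\Lambda$ presupposes, is classical in our class. Pull $R$
back to $D_0$ and multiply it by the square root of the Jacobian. This map
is unitary, so the equation becomes $iR_t=h(t)R+i(\mathrm{Im}\,V)R+F$, where
$F,F_t\in L^2$ and $h(t)$ is a Hermitian form on $H_0^1(D_0)$, smooth in $t$
and coercive after adding a constant. For such $h,F$ the Cauchy problem for
$iR_t=h(t)R+F$ is well posed in $C([0,T];H^1_0)$ (\cite{LM}, Ch.~3, \S10),
and Duhamel's formula adds the bounded term $\mathrm{Im}\,V$. Any solution
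in $L^2(0,T;H_0^1)$ has $R_t\in L^2(0,T;H^{-1})$, which justifies the
differentiation above. Corners make no difference here.

\medskip
The substitution $(P,U,W)\to(cPc^{-1},cU,c^{-1}W)$ does not change the left
side of (\ref{eq:var}). So the lemma holds for $cPc^{-1}$ too, even if
$|c|\ne1$, when the supports stay in a fixed compact set. Replacing $P_2$ by
$cP_2c^{-1}$, we assume from now on that $\Lambda_1=\Lambda_2$. Denote
\[
a=A^{(1)}-A^{(2)},\qquad b=V^{(1)}-V^{(2)},\qquad \cA=a\cdot dx-b\,dt .
\]

A \emph{chord} at time $t_0\in(0,T)$ is a segment in $\overline\Omega_0$
that misses the sets $K_j(t_0)$ and meets $\partial\Omega_0$ exactly at its
two ends, transversally. Small changes of the ends and of $t_0$ give chords
again.

\begin{lemma}\label{lem:chord}
Let $\gamma$ be a chord at time $t_0$.

{\rm a)} We have $\int_\gamma a(x,t_0)\cdot dx\in2\pi\Z$.

{\rm b)} Suppose that $a=\nabla\varphi$ near $\gamma\times\{t_0\}$ in
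$\overline D$, where $\varphi$ is smooth and vanishes at the initial point
of $\gamma$ for all $t$. Then $e^{i\varphi}=1$ on $\Sigma$ near both ends of
$\gamma$, and $\int_\gamma(b+\varphi_t)(x,t_0)\,ds=0$.
\end{lemma}

{\bf Proof:} Take Cartesian coordinates $x=(s,y)$ with $\gamma$ on the
$s$-axis, and let $\omega$ be the direction of this axis. The parallel
chords $\gamma_y$ with small $y$ form a tube around $\gamma$. In this tube
choose smooth $\eta_p(x,t)$ with $\partial_s\eta_p=A^{(p)}\cdot\omega$. Let
$\chi\in C_0^\infty(\R^n)$ be real and supported near $0$, with
$\int\chi^2=1$. For large $k$ put $\rho=\chi(s-2k(t-t_0),y)$ and
\begin{equation}\label{eq:packet}
U=\rho\,e^{i(ks-k^2t+\eta_1)},\qquad W=\rho\,e^{-i(ks-k^2t+\eta_2)}
\end{equation}
in the tube, and $U=W=0$ elsewhere. These are test functions supported in
$|t-t_0|\le C/k$. Since $\rho_t+2k\rho_s=0$,
\[
P_pU=2k(A^{(p)}\cdot\omega-\partial_s\eta_1)U+O(1),\qquad
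P_p'W=2k(A^{(p)}\cdot\omega-\partial_s\eta_2)W+O(1).
\]
Integrating over the short time interval, we get
\begin{equation}\label{eq:res}
\|P_1U\|+\|P_2'W\|=O(k^{-1}),\qquad \|P_2U\|+\|P_1'W\|=O(1).
\end{equation}
Thus Lemma \ref{lem:var} and $\Lambda_1=\Lambda_2$ give
$S_1(U,W)-S_2(U,W)=O(k^{-1})$. On the other hand, up to $O(k^{-1})$ this
difference equals
\[
\int_Dia\cdot(W\nabla U-U\nabla W)\,dx\,dt
=-2k\int_D(a\cdot\omega)\,e^{i(\eta_1-\eta_2)}\rho^2\,dx\,dt+O(k^{-1}).
\]
Replace $t$ by the variable $\tau=s-2k(t-t_0)$ and let $k\to\infty$. Then
\[
\int\chi^2(\tau,y)\Big(\int_{\gamma_y}(a\cdot\omega)\,
e^{i(\eta_1-\eta_2)}\big|_{t=t_0}\,ds\Big)d\tau\,dy=0 .
\]
Shrinking the support of $\chi$, we see that the inner integral vanishes for
$y=0$. Its integrand is $-i\partial_se^{i(\eta_1-\eta_2)}$, and a) follows.

In case b), $e^{i\varphi}$ has equal values at the two ends of every chord
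near $\gamma$, by a). The ends can be moved independently, so
$e^{i\varphi}=1$ on $\Sigma$ near both of them. Now use $\eta_2$ in both
formulas (\ref{eq:packet}). The pair $U,W$ has both residuals $O(k^{-1})$
for $P_2$. The pair $e^{i\varphi}U,e^{-i\varphi}W$ has both residuals
$O(k^{-1})$ for $P_1$, and it has the same values on $\Sigma$. By Lemma
\ref{lem:var},
\[
\int_D(b+\varphi_t)\rho^2\,dx\,dt
=S_1(e^{i\varphi}U,e^{-i\varphi}W)-S_2(U,W)=O(k^{-2}).
\]
Multiply by $2k$ and pass to the same limits.\qed

\section{The proof of Theorem \ref{th1}.}

It suffices to show that $\cA$ is closed and that its periods belong to
$2\pi\Z$, since then $c=\exp(i\int\cA)$ satisfies (\ref{eq:gauge}). We use
the support theorem in the following form.

\begin{lemma}\label{lem:supp}
Let $F$ be a distribution with bounded support in the half-plane $x_1>0$.
Suppose that for each $h\in C^\infty(\R)$ supported in $(0,\infty)$ we have
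$\langle F,h(x_1+\sigma x_2)\rangle=0$ for almost all small $\sigma$. Then
$F=0$.
\end{lemma}

{\bf Proof:} The pairing is smooth in $\sigma$. Its derivatives at
$\sigma=0$ give $\langle F,x_2^lh^{(l)}(x_1)\rangle=0$ for all $l$. Every
smooth function supported in $(0,\infty)$ has the form $h^{(l)}$. Hence for
$g\in C_0^\infty(0,\infty)$ the compactly supported distribution $g(x_1)F$
annihilates all polynomials, and so it is zero.\qed

\medskip
Let $\Omega_0$ be bounded (for the other case see Remark 3.1), and fix
$t\in(0,T)$. Call a closed half-plane \emph{free} if it misses the
obstacles. Every point of $D_t$ is interior to a free half-plane, since in
the given plane a line separates it from the convex section of the obstacle.
A half-plane stays free under small changes of its position and of $t$.

Consider a free half-plane $Q$ whose plane $\Pi$ is transversal to
$\partial\Omega_0$. By Sard's theorem such $Q$ are dense among the free
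ones. Then $\Gamma=\Pi\cap\partial\Omega_0$ is a smooth compact curve. Take
coordinates in $\Pi$ with $Q=\{x_1\ge0\}$, and let $\alpha$ be the
restriction of $a\cdot dx$ to $\Pi\cap D_t$, extended by zero to $\Pi$.

\medskip
\emph{The magnetic field.} Let $\e>0$ and $\ell_r=\{x_1+\sigma x_2=r\}$,
$r\ge\e$. Fix a disk containing $\Pi\cap\overline\Omega_0$. For small
$\sigma$ the lines $\ell_r$ meet it only in the interior of $Q$. For almost
every $\sigma$ the function $x_1+\sigma x_2$ has only nondegenerate critical
points on $\Gamma$. Then each $\ell_r$ meets $\Gamma$ in a finite set, so
$N(r)=\int_{\ell_r}\alpha$ is continuous. For all but finitely many $r$ the
line $\ell_r$ is transversal to $\Gamma$ and cuts $\overline\Omega_0$ in
chords, so that $N(r)\in2\pi\Z$. Thus $N$ is constant, and $N=0$ because it
vanishes for large $r$. Hence for $h$ supported in $[\e,\infty)$
\[
\langle d\alpha,h(x_1+\sigma x_2)\rangle=\pm\int h'(r)N(r)\,dr=0 .
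\]
By Lemma \ref{lem:supp}, $d\alpha=0$ for $x_1>0$ in the sense of
distributions. Varying $Q$, we find that at each point of $D_t$ the two-form
$d_x(a\cdot dx)$ vanishes on an open set of planes. Therefore it is zero,
and $a$ is locally a gradient in $\overline D$.

\medskip
\emph{The electric field.} In $Q$ we have $\alpha=d\varphi$, where $\varphi$
is Lipschitz and vanishes outside the disk. This holds for nearby $t$ as
well. On $\ell_r$ the function $\varphi$ is the integral of $\alpha$ from
the far end of the line, so it is smooth in $t$. If $\ell_r$ is transversal
to $\Gamma$, the value of $\varphi$ at the initial point of each of its
chords lies in $2\pi\Z$ and hence does not depend on $t$. On this chord
$\varphi$ therefore differs by a constant from the local primitive in Lemma
\ref{lem:chord}\,b). Summing over the chords, we get
\[
\int_{\ell_r\cap\Omega_0}(b+\varphi_t)\,ds=0 .
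\]
Lemma \ref{lem:supp}, applied to $b+\varphi_t$ extended by zero, gives
$b+\varphi_t=0$ in $Q\cap D_t$. So $\nabla b+a_t$ is orthogonal to $\Pi$
there. Varying $Q$ again, we obtain $\nabla b+a_t=0$ in $D$. Thus $\cA$ is
closed.

\medskip
\emph{The periods.} Every loop in $D$ can be deformed into $D_t$. If
$n\ge3$, then $D_t$ is simply connected, because $\Omega_0$ and the spheres
$\partial K_j(t)$ are. If $n=2$, the functions $\varphi$ of two free
half-planes agree on the intersection of their interiors, which is convex
and, if not empty, unbounded. So $a$ is a gradient in $D_t$. In both cases
the periods vanish.\qed

\medskip
{\bf Remark 3.1.} Let $\Omega_0$ be unbounded, and call $Q$ free if it is as
in (U). Then $|x_2|\le C(1+|x_1|)$ on $\Pi\cap\overline\Omega_0$. For small
$\sigma$ the function $x_1+\sigma x_2$ is proper on this set, and the lines
$\ell_r$, $r\ge\e$, meet it only in the interior of $Q$. Because of the
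change of gauge in \S2, outside a compact set we have $\cA=i\,dc/c$ rather
than $\cA=0$. The three steps change as follows.

First, $a$ is a gradient near each distant chord, so its tangential part
vanishes at the ends by Lemma \ref{lem:chord}\,b). These ends are dense in
the distant part of $\Gamma\cap Q$. Hence $d\alpha$ has bounded support in
$x_1>0$. It is then enough to test with $h\in C_0^\infty(0,\infty)$, and for
this we only need $N$ to be constant.

Second, normalize $\varphi=0$ for $x_2<-C(1+x_1)$. On a distant chord
$b+\varphi_t$ is constant, since $\cA$ is closed there, and its integral is
zero. So $b+\varphi_t$ has bounded support too.

Third, we show that the periods lie in $2\pi\Z$. Let $n=2$. Following the
lines $\ell_r$, we see that $e^{i\varphi}=1$ in
$Q\setminus\overline\Omega_0$. If the interiors of two free half-planes
intersect, they share a half-line parallel to one of the edges, and it leaves
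$\overline\Omega_0$. Hence the functions $e^{i\varphi}$ agree and define a
single-valued function in $D_t$. Let $n\ge3$. Since $\Omega_0$ is simply
connected, a loop in $D_t$ is homologous to a sum of loops on the boundaries
$\partial K_j(t)$. The components of $\partial K_j(t)$ are simply connected
unless $K_j(t)$ is the product of a compact plane set and $\R^{n-2}$. In that
case we slide the loop along $\R^{n-2}$ to the region where $\cA=i\,dc/c$.

\section{The proof of Theorem \ref{th2}.}

Now $n=2$. A \emph{broken segment} is a piece of a billiard trajectory in
$D_t$, so its reflections are transversal and occur at smooth points. It is
a \emph{broken ray} if both its ends lie on $\partial\Omega_0$ and are
transversal. Let $v=(\cos\theta,\sin\theta)$ be its direction and
$v^\perp=\partial_\theta v$. A prime denotes the derivative in arc length,
and a star the value just after a reflection. Orient the boundaries of the
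obstacles counterclockwise, with tangent angle $\beta$ and curvature
$\kappa\ge0$. Then $\theta^*=2\beta-\theta$ and $\sin(\theta-\beta)>0$.

For a variation of a broken segment let $J=v^\perp\cdot\delta x$. On each
leg $J'=\delta\theta$ and $J''=0$. If a point of reflection moves along the
boundary with speed $\lambda$, then $-J=J^*=\lambda\sin(\theta-\beta)$ and
$\delta\theta+\delta\theta^*=2\kappa\lambda$. So $w=J$ satisfies
\begin{equation}\label{eq:refl}
w^*=-w,\qquad (w')^*+w'=\mu w^*,\qquad
\mu=\frac{2\kappa}{\sin(\theta-\beta)}\ge0 .
\end{equation}
For any $w$ that is smooth on the legs and satisfies (\ref{eq:refl}), the
jump of $\overline ww'$ at a reflection is $\mu|w|^2\ge0$. Therefore
\begin{equation}\label{eq:energy}
\int_{s_0}^{s_1}\big(|w'|^2+\mathrm{Re}\,\overline ww''\big)\,ds
\le\mathrm{Re}\,\overline ww'\Big|_{s_0}^{s_1}.
\end{equation}
In particular, if $J$ vanishes at both ends then $J\equiv0$, and if
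initially $J=1$, $J'=0$, then $|J|\ge1$ afterwards.

\begin{lemma}\label{lem:broken}
Let $\gamma$ be a broken ray in $D_{t_0}$, $0<t_0<T$. Then
$\int_\gamma a\cdot dx\in2\pi\Z$. If $a=0$ in $D$, then
$\int_\gamma b\,ds=0$.
\end{lemma}

{\bf Proof:} Choose $(s,y)$ for the first leg as in Lemma \ref{lem:chord}.
For $t$ near $t_0$ continue the lines $y=\mathrm{const}$ as broken rays in
$D_t$, keeping $s$ as the arc length. For this family $|J|\ge1$, so $s,y$
define smooth coordinates $s_j(x,t),y_j(x,t)$ in a tube around the $j$-th
leg, and $dx=|J|\,ds\,dy$. The first variation of length gives
$\nabla s_j=v$, and $\Delta s_j=\mathrm{div}\,v=J'/J$. Replace
(\ref{eq:packet}) by
\[
U=\sum_j(-1)^j\rho_j\,e^{i(ks_j-k^2t+\eta_1)},\qquad
W=\sum_j(-1)^j\rho_j\,e^{-i(ks_j-k^2t+\eta_2)},
\]
where each term is supported in its tube, $\eta_p$ is continuous along the
rays, and
\[
\rho_j=|J|^{-1/2}\chi(s_j-2k(t-t_0),y_j),\qquad
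\eta_p'=A^{(p)}\cdot v-\tfrac12\partial_ts_j .
\]
Consecutive terms cancel on the obstacles, so $U,W$ are test functions. The
residuals contain two new terms of order $k$, with $\Delta s_j$ and with
$\partial_ts_j$. They are cancelled by the factor $|J|^{-1/2}$ and by the
new term in $\eta_p'$. So (\ref{eq:res}) still holds.

Two legs never meet with the same direction, since $\gamma$ is not periodic.
Hence $\nabla(s_j-s_l)\ne0$ where two thin tubes overlap. One integration by
parts in $x$ gains a factor $k^{-1}$ in the terms of $S_1-S_2$ containing
$e^{ik(s_j-s_l)}$, $j\ne l$, and they disappear in the limit. The terms with
$j=l$, written in the coordinates $(s,y)$, add up to the integrals in the
proof of Lemma \ref{lem:chord}, with $\varphi=0$ in part b). The rest of
that proof is unchanged.\qed

\medskip
Fix $t$, write $M=D_t$, and let $L$ bound the lengths of trajectories. Each
trajectory has finitely many reflections, since consecutive ones lie on
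different obstacles. Let $G_+$ and $G_-$ be the open sets of
$(x,\theta)\in M\times S^1$ whose forward, respectively backward, trajectory
ends transversally on $\partial\Omega_0$. Any other trajectory has a
\emph{singular} end, i.e. a corner or a point of tangency with $\partial M$.

\begin{lemma}\label{lem:sard}
{\rm a)} For every $x\in M$, $(x,\theta)\in G_+\cap G_-$ for almost all
$\theta$.

{\rm b)} For almost every $x\in M$, $(x,\theta)\in G_+\cup G_-$ for all
$\theta$.
\end{lemma}

{\bf Proof:} No nonzero $J$ vanishes at both ends of a broken segment. By
the inverse function theorem, the segments close to a given one are
therefore smoothly parametrized by their two ends, if we disregard the
boundary near the ends. Countably many such families contain all segments.
In each family let each end either be fixed or run along a smooth arc of
$\partial M$. Suppose that for some value of the parameters all running ends
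are points of tangency. Then every variation of the parameters has $J=0$ at
both ends, and so $J\equiv0$.

For a), fix one end at $x$, and let the other be a corner or run along an
arc. If that end is singular, then $\delta\theta=J'=0$, so the direction at
$x$ is a critical value. For b), let each end be a corner or run along an
arc. Consider the map that sends the parameters and a position on a leg to
the corresponding point of $\R^2$. If both ends are singular, its rank is
one, so all points of the segment are critical values. Both claims follow
from Sard's theorem.\qed

\begin{lemma}\label{lem:tomo}
{\rm a)} Let $\mathrm{curl}\,a$ have compact support, and let
$\int_\gamma a\cdot dx\in2\pi\Z$ for all broken rays in $M$. Then
$\nabla c=iac$ for a smooth function $c\ne0$ in $M$ equal to $1$ on
$\partial\Omega_0$.

{\rm b)} Let $\nabla b$ have compact support, and let $\int_\gamma b\,ds=0$
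for all broken rays in $M$. Then $b=0$.
\end{lemma}

{\bf Proof:} Put $F=a\cdot v$ in case a) and $F=b$ in case b). Define
$\Phi(x,\theta)$ on $G_-$ as the integral of $F$ along the trajectory from
$\partial\Omega_0$ to $x$, and on $G_+$ as minus the integral from $x$ to
$\partial\Omega_0$. The definitions agree on $G_+\cap G_-$, modulo $2\pi$ in
case a). So $w=\partial_\theta\Phi$ is smooth on $G_+\cup G_-$. Let
$X=v\cdot\nabla$ and $Y=v^\perp\cdot\nabla$. From $X\Phi=F$ we get
\[
Xw=F_\theta-Y\Phi,\qquad
X^2w=XF_\theta-YF=
\begin{cases}\mathrm{curl}\,a&\mbox{in case a)},\\
-Yb&\mbox{in case b)}.\end{cases}
\]

Along a broken ray $w'=Xw$, and $w$ satisfies (\ref{eq:refl}). Indeed,
$\Phi(x,\theta)=\Phi(x,2\beta-\theta)$ on an obstacle, and differentiation
in $\theta$ gives $w^*=-w$. The derivative of $\Phi$ along the obstacle at
fixed $\theta$ is
\[
\big[F\cos(\theta-\beta)-F_\theta\sin(\theta-\beta)\big]
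+\sin(\theta-\beta)\,Xw .
\]
The bracket is the tangential component of $a$, or $b\cos(\theta-\beta)$, so
reflection does not change it. Differentiation of the same identity along
the obstacle thus gives $\sin(\theta-\beta)(w'+(w')^*)=2\kappa w^*$.

At the ends of a broken ray $w=0$, because $\Phi=0$ on $\partial\Omega_0$.
By (\ref{eq:energy}),
\begin{equation}\label{eq:ray}
\int_\gamma|Xw|^2ds\le-\mathrm{Re}\int_\gamma\overline w\,X^2w\,ds .
\end{equation}
The left side is at least $L^{-1}\max_\gamma|w|^2$. Hence
$|w|\le L^2\sup|X^2w|$, i.e. $w$ is bounded. The billiard flow preserves
$dx\,d\theta$, and the broken rays fill almost all of $M\times S^1$ by Lemma
\ref{lem:sard}\,a). So we can integrate (\ref{eq:ray}) over all broken rays:
\begin{equation}\label{eq:all}
\iint|Xw|^2\,dx\,d\theta\le-\mathrm{Re}\iint\overline w\,X^2w\,dx\,d\theta .
\end{equation}

In case a) let $I(x)=\int_0^{2\pi}w\,d\theta$. It is continuous in $M$, by
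Lemma \ref{lem:sard}\,a) and bounded convergence. It tends to zero at each
point of $\partial\Omega_0$, since $w$ does so for every direction not
tangent at that point. By Lemma \ref{lem:sard}\,b), $I(x)\in2\pi\Z$ almost
everywhere. Hence $I=0$. As $X^2w$ does not depend on $\theta$, the right
side of (\ref{eq:all}) vanishes. Thus $Xw=0$, and so $w=0$. It follows that
$c=e^{i\Phi}$ does not depend on $\theta$ for almost every $x$, and by
continuity for every $x$. This $c$ is smooth and equals $1$ on
$\partial\Omega_0$, and $X\Phi=a\cdot v$ gives $\nabla c=iac$.

In case b) we integrate by parts on the right of (\ref{eq:all}), first in
$\theta$, which Lemma \ref{lem:sard}\,b) allows, and then along the broken
rays:
\[
0\le\mathrm{Re}\iint\overline w\,Yb\,dx\,d\theta
=\mathrm{Re}\iint\overline\Phi\,Xb\,dx\,d\theta
=-\iint|b|^2\,dx\,d\theta .
\]
Therefore $b=0$.\qed

\medskip
We can now finish the proof of Theorem \ref{th2}. The fields
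$\mathrm{curl}\,a$ and $\nabla b+a_t$ are gauge invariant, so their supports
are compact. Lemmas \ref{lem:broken} and \ref{lem:tomo}\,a) give a function
$c(\cdot,t)$ for each $t\in(0,T)$. It equals $\exp(i\int a\cdot dx)$, the
integral being taken along any path in $D_t$ from $\partial\Omega_0$ to $x$.
Hence $c\in G(D)$ and $c=1$ on $\Sigma$. Replacing $P_2$ by $cP_2c^{-1}$
preserves $\Lambda_2$ and makes $a=0$. Then $b=0$ by Lemmas \ref{lem:broken}
and \ref{lem:tomo}\,b).\qed

\begin{thebibliography}{KLV}

\bibitem[BD]{BD} M. Bellassoued and D. Dos Santos Ferreira, Stable
determination of coefficients in the dynamical anisotropic Schr\"odinger
equation from the Dirichlet-to-Neumann map, Inverse Problems 26 (2010),
125010.

\bibitem[E03]{E03} G. Eskin, Inverse problems for the Schr\"odinger
operators with electromagnetic potentials in domains with obstacles, Inverse
Problems 19 (2003), 985--996.

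\bibitem[E04]{E04} G. Eskin, Inverse boundary value problems in domains with
several obstacles, Inverse Problems 20 (2004), 1497--1516.

\bibitem[E08]{E08} G. Eskin, Inverse problems for the Schr\"odinger
equations with time-dependent electromagnetic potentials and the
Aharonov-Bohm effect, J. Math. Phys. 49 (2008), 022105; arXiv preprint,
November 2006.

\bibitem[EW]{EW} V. Enss and R. Weder, The geometrical approach to
multidimensional inverse scattering, J. Math. Phys. 36 (1995), 3902--3921.

\bibitem[H]{H} S. Helgason, The Radon Transform, Birkh\"auser, 1980.

\bibitem[IS]{IS} J. Ilmavirta and M. Salo, Broken ray transform on a Riemann
surface with a convex obstacle, Comm. Anal. Geom. 24 (2016), 379--408.

\bibitem[JR]{JR} S. R. Jathar and J. Railo, Survey on broken ray transforms,
arXiv:2410.04908.

\bibitem[Ka]{Ka} T. Kato, Variational methods in collision problems, Phys.
Rev. 80 (1950), 475.

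\bibitem[KLV]{KLV} M. Kumar, B. Liu and M. Vashisth, Inverse problems for a
nonlinear dynamical Schr\"odinger operator with magnetic potential,
arXiv:2606.18212.

\bibitem[Ko]{Ko} W. Kohn, Variational methods in nuclear collision problems,
Phys. Rev. 74 (1948), 1763--1772.

\bibitem[KS]{KS} Y. Kian and E. Soccorsi, H\"older stably determining the
time-dependent electromagnetic potential of the Schr\"odinger equation, SIAM
J. Math. Anal. 51 (2019), 627--647.

\bibitem[LM]{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value
Problems and Applications, Vol. I, Springer, 1972.

\bibitem[M]{M} R. G. Mukhometov, The reconstruction problem of a
two-dimensional Riemannian metric, and integral geometry, Dokl. Akad. Nauk
SSSR 232 (1977), 32--35.

\bibitem[N]{N} F. Nicoleau, An inverse scattering problem with the
Aharonov-Bohm effect, J. Math. Phys. 41 (2000), 5223--5237.

\bibitem[S]{S} R. S. Strichartz, Radon inversion -- variations on a theme,
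Amer. Math. Monthly 89 (1982), 377--384.

\bibitem[W]{W} R. Weder, The Aharonov-Bohm effect and time-dependent inverse
scattering theory, Inverse Problems 18 (2002), 1041--1056.

\end{thebibliography}
\end{document}
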